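\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\de}{\mathrm{d}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\tO}{\widetilde{\Omega}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title[Kernels of purely inseparable extensions]{A short proof of Sobiech's
theorem on differential forms under purely inseparable field extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be a finite purely inseparable extension in characteristic $p$.
Sobiech found explicit generators for the kernel of the restriction map
$H_p^{n+1}(F)\to H_p^{n+1}(E)$. We give a short, self-contained proof of his
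theorem for all $p$, $n$ and $E/F$. The vanishing of a class over $E$ is turned
into one equation in $E^p(F)\otimes_F\Omega_F^n$, and a power of Frobenius
carries this equation down to $F$, where its terms are the required generators.
No induction on the extension is needed.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a cohomology theory of fields is which classes vanish in
a given extension. We consider it for the groups
$H_p^{n+1}(F)=\coker(\wp:\Omega_F^n\to\Omega_F^n/\de\Omega_F^{n-1})$ of a field
of characteristic $p$. For $p=2$ these are the graded pieces of the Witt group
of quadratic forms, by a theorem of Kato \cite{Kat}. Sobiech
\cite[Theorem 3.13]{Sob} gave generators of the kernel $H_p^{n+1}(E/F)$ for
every finite purely inseparable extension $E/F$, and derived the quadratic Witt
kernel from them. Our aim is a simpler proof of his description of
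$H_p^{n+1}(E/F)$, which is Theorem \ref{main} below.

For $p=2$, extensions of exponent one had been treated in \cite{AB} and
\cite{AL}, and arbitrary exponents were handled independently of \cite{Sob} by
Aravire, Laghribi and O'Ryan. Later Aravire, Jacob and O'Ryan \cite{AJO} used
the de Rham--Witt complex to compute the kernels for the groups
$H_{p^\ell}^{n+1}$ when $E/F$ is simple.

The proof in \cite{Sob} adjoins one $p$-th root at a time. It settles degree
$p$, then exponent one by induction on the number of roots, and then the general
case by induction on $[E:F]$. The last induction requires a case analysis of how
the proposed generators depend on the presentation of $E$
\cite[Lemmas 3.11 and 3.12]{Sob}. We use only the intermediate field
$M=E^p(F)$. If $\omega\in\Omega_F^n$ represents a class that vanishes over $E$,
we show that
\[
\omega=\wp(u)+\sum_j c_j^p\otimes\de v_j
\quad\text{in }M\otimes_F\Omega_F^n,
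\qquad c_j\in E,\ v_j\in\Omega_F^{n-1}.
\]
Unlike $\Omega_E^n$, this tensor product contains $\Omega_F^n$. Raising all
coefficients to a suitable $p$-power therefore gives an identity over $F$, and
the theorem can be read off from it. The two inductions and the case analysis
disappear, and $p$-dependence among the radicands plays no role. We also prove
the two lemmas on leading coefficients that \cite{Sob} quotes, including Kato's
lemma. Thus we assume only basic facts on $p$-bases and the congruence
\eqref{cartier} that underlies the definition of $H_p^{n+1}$.

\section{Preliminaries on differential forms}

The facts recalled here can be found in \cite{Car} and \cite[Chapter 9]{GS}.
All fields have characteristic $p>0$, and $n\in\NN=\{0,1,2,\dots\}$.

For a field $K$, let $\Omega_K^n$ be the space of absolute differential
$n$-forms, with $\Omega_K^0=K$ and $\Omega_K^{-1}=0$. Fix a $p$-basis
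$\{y_i\mid i\in I\}$ of $K$, with $I$ well-ordered. The monomials
$y^a=\prod y_i^{a_i}$, where $0\le a_i<p$ and almost all $a_i$ vanish, are a
$K^p$-basis of $K$. Put $e_i=\de y_i/y_i$, and put
$e_\sigma=e_{i_1}\wedge\dots\wedge e_{i_n}$ for a multiindex
$\sigma=\{i_1<\dots<i_n\}\subset I$. Every $n$-form is uniquely a sum
$\omega=\sum\omega_\sigma e_\sigma$ with $\omega_\sigma\in K$. The differential
is $K^p$-linear and satisfies
\begin{equation}\label{diff}
\de(y^ae_\sigma)=y^a\Big(\sum_i a_ie_i\Big)\wedge e_\sigma .
\end{equation}
In particular $\de f=\sum\theta_i(f)e_i$ for $f\in K$, where $\theta_i$ is the
derivation with $\theta_i(y^a)=a_iy^a$.

Define additive maps by $\omega^{[p^t]}=\sum\omega_\sigma^{p^t}e_\sigma$ and
$\wp(\omega)=\omega^{[p]}-\omega$. The map $\omega\mapsto\omega^{[p]}$ lifts the
inverse Cartier operator. This means that for $x\in K$ and every
\emph{logarithmic} form
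$\xi=\frac{\de x_1}{x_1}\wedge\dots\wedge\frac{\de x_n}{x_n}$,
\begin{equation}\label{cartier}
(x\xi)^{[p]}\equiv x^p\xi \mod \de\Omega_K^{n-1}.
\end{equation}
Hence the groups
\[
H_p^{n+1}(K)=\Omega_K^n/(\wp\Omega_K^n+\de\Omega_K^{n-1}),\qquad
\nu_n(K)=\{w\in\Omega_K^n\mid\wp(w)\in\de\Omega_K^{n-1}\}
\]
do not depend on the $p$-basis and are functorial in $K$. We write
$\overline\omega$ for the class of $\omega$ in $H_p^{n+1}(K)$, so that
$\overline{\omega^{[p^t]}}=\overline\omega$. The kernel of
$H_p^{n+1}(F)\to H_p^{n+1}(E)$ is denoted by $H_p^{n+1}(E/F)$.

We compare multiindices of the same size starting from their \emph{largest}
elements: $\sigma<\tau$ if the largest element of their symmetric difference
lies in $\tau$. This is a well-ordering, and the multiindices contained in an
initial segment of $I$ precede all others. Let $\Omega^n_{K,<\alpha}$ be the
$K$-span of the $e_\sigma$ with $\sigma<\alpha$. Finally, put
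\[
K_j=K^p(y_i\mid i\le j),\qquad K_{<j}=K^p(y_i\mid i<j),\qquad
V_j=\sum_{l=1}^{p-1}K_{<j}\,y_j^l,
\]
and $V_\alpha=\sum_{j\in\alpha}V_j$. The space $V_j$ is spanned over $K^p$ by
the monomials whose last variable is $y_j$, so $K=K^p\oplus\bigoplus_jV_j$.

\section{The kernel $H_p^{n+1}(E/F)$ of a purely inseparable extension}

We begin with three known lemmas about a field $K$ with a well-ordered
$p$-basis. The first and third are the versions of
\cite[Lemmas 3.1 and 3.2]{Sob} that we need for our ordering.

\begin{lem}\label{exact}
If $c\,e_\alpha+\Omega^n_{K,<\alpha}$ contains an exact form, then
$c\in V_\alpha$.
\end{lem}

\begin{proof}
Write the exact form as $\sum_ay^a\eta_a$, where each $\eta_a$ has coefficients
in $K^p$. No $\eta_a$ involves a multiindex larger than $\alpha$. By
\eqref{diff}, $\eta_a$ is a multiple of $\ell_a=\sum a_ie_i$, so $\eta_0=0$ and
$\ell_a\wedge\eta_a=0$. Let $y_j$ be the last variable of $y^a\neq1$, and
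suppose that $j\notin\alpha$. For $i\in\alpha$ we have either $i>j$ and $a_i=0$,
or $i<j$ and $(\alpha\setminus\{i\})\cup\{j\}>\alpha$. So the coefficient of
$e_{\alpha\cup\{j\}}$ in $\ell_a\wedge\eta_a$ is $\pm a_j(\eta_a)_\alpha$, and
$(\eta_a)_\alpha=0$. Thus only monomials from $V_\alpha$ occur in
$c=\sum_ay^a(\eta_a)_\alpha$.
\end{proof}

The next lemma is Jacobson's criterion for logarithmic derivatives \cite{Jac}.

\begin{lem}\label{jacobson}
If $f\in K$ and $\wp(f)\in V_j$, then there is $g\in K^*$ with
$\de g/g\in fe_j+\sum_{i<j}Ke_i$.
\end{lem}

\begin{proof}
Note that $f=f^p-\wp(f)\in K_j$. The derivation $\theta=\theta_j$ satisfies
$\theta^p=\theta$, and $\theta^{p-1}$ is zero on $K^p$ and the identity on
$V_j$. Hence $\theta^{p-1}(f)=f-f^p$.

View $\theta$ and the elements of $K_j$ as operators on $K_j$, and put
$X=\theta+Tf$ with a central variable $T$. Since
$\binom{p-1}{l}\equiv(-1)^l \bmod p$ and $Xh-hX=\theta(h)$ for $h\in K_j$,
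\[
\frac{\partial}{\partial T}X^p=\sum_{l=0}^{p-1}X^{p-1-l}fX^l
=(\ad X)^{p-1}(f)=\theta^{p-1}(f).
\]
Therefore $X^p=\theta+T(f-f^p)+T^pf^p$. Setting $T=-1$ gives
$(\theta-f)^p=\theta-f$, that is, $\prod_{l=0}^{p-1}(\theta-f-l)=0$. So
$\theta(h)=(f+l)h$ for some $l$ and some $h\in K_j^*$. Then $g=hy_j^{-l}$
satisfies $\theta_j(g)=fg$, and $\theta_i(g)=0$ for $i>j$.
\end{proof}

Kato's lemma \cite[Lemma 2]{Kat} now follows by splitting off one factor at a
time.

\begin{lem}\label{kato}
If $u\in K$ and $\wp(u)\in V_\alpha$, then $u\,e_\alpha+\Omega^n_{K,<\alpha}$
contains an element of $\nu_n(K)$.
\end{lem}

\begin{proof}
We use induction on $n$, for all fields at once. The cases $n=0$ and $u=0$ are
trivial. Otherwise let $j=\max\alpha$ and $\alpha'=\alpha\setminus\{j\}$, and
write $u^p-u=x'+x$ with $x'\in V_{\alpha'}$ and $x\in V_j$. The element
$c=u^p-x'=u+x$ lies in $K_{<j}$, and $c\ne0$ because $K^p\cap V_{\alpha'}=0$.

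Suppose first that $u^p/c=\lambda^{p-1}$ for some $\lambda\in K$, and put
$f=u/\lambda$. Then $\lambda=c/f^p\in K_{<j}$, and
\[
\wp(\lambda)=\frac{u^p-c}{f^p}=\frac{x'}{f^p}\in V_{\alpha'},\qquad
\wp(f)=\frac{c-u}{\lambda}=\frac{x}{\lambda}\in V_j .
\]
By induction there is $w'\in\nu_{n-1}(K)$ in
$\lambda e_{\alpha'}+\Omega^{n-1}_{K,<\alpha'}$. Take $g$ as in
Lemma \ref{jacobson} and put $w=w'\wedge\de g/g$. As $w'$ involves only indices
below $j$, we have $w\in\lambda f e_\alpha+\Omega^n_{K,<\alpha}$. By
\eqref{cartier}, $\wp(w)\equiv\wp(w')\wedge\de g/g\equiv0$ modulo exact forms.
So $w$ is as required.

In general, adjoin such a $\lambda$. Since $\FF_p^*\subset K$, the extension
$K(\lambda)/K$ is Galois of degree dividing $p-1$, and the $y_i$ remain a
$p$-basis. Construct $w$ over $K(\lambda)$. The Galois group acts on the
coefficients of forms, commutes with $\de$ and $\wp$, and fixes $u$. So the
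average of the conjugates of $w$ has the required properties over $K$.
\end{proof}

Now let $E/F$ be any field extension and put $M=E^p(F)$. We fix an arbitrary
$p$-basis of $F$, which serves only to define $\eta^{[p^t]}$ and $\wp(\eta)$ for
forms $\eta$ over $F$. Independently, we take a maximal subset
$\{y_i\mid i\in I_0\}$ of $F$ that is $p$-independent in $E$. We extend it to a
$p$-basis $\{y_i\mid i\in I\}$ of $E$, well-ordered so that $I_0$ is an initial
segment. From now on $y^a$, $e_\sigma$ and $\theta_i$ refer to this $p$-basis,
and its Artin--Schreier map is written $\wp_E$. By maximality,
$M=E^p(y_i\mid i\in I_0)$. Put
\[
A^n=\bigoplus_{\sigma\subset I_0}Me_\sigma\subset\Omega_E^n .
\]
This is the $E^p$-span of the forms $y^ae_\sigma$ that involve only indices from
$I_0$. It contains the image $\omega_E$ of every $\omega\in\Omega_F^n$, and
$\de A^n\subset A^{n+1}$.

\begin{pro}\label{descent}
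If $\omega\in A^n$ has trivial class in $H_p^{n+1}(E)$, then
$\omega=\wp_E(u)+\de v$ with $u\in A^n$ and $v\in A^{n-1}$.
\end{pro}

\begin{proof}
Write $\omega=\wp_E(u)+\de v$ with forms $u,v$ over $E$. Suppose that the
largest multiindex $\alpha$ occurring in $u$ is not contained in $I_0$. Then
$\omega\in\Omega^n_{E,<\alpha}$, so the exact form $\wp_E(u)-\omega$ lies in
$\wp(u_\alpha)e_\alpha+\Omega^n_{E,<\alpha}$. By Lemmas \ref{exact} and
\ref{kato} there is $w\in\nu_n(E)$ with $u-w\in\Omega^n_{E,<\alpha}$. Replace
$u$ by $u-w$ and adjust $v$. The multiindices are well-ordered, so after
finitely many steps $u=\sum_{\sigma\subset I_0}u_\sigma e_\sigma$.

Now $u-\de v=\sum u_\sigma^pe_\sigma-\omega\in A^n$, and hence
$\de u\in A^{n+1}$. For $i\notin I_0$ and $\sigma\subset I_0$, the coefficient
$\pm\theta_i(u_\sigma)$ of $e_{\sigma\cup\{i\}}$ in $\de u$ therefore vanishes.
This means $u_\sigma\in M$. So $u\in A^n$, and then $\de v\in A^n$.

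Finally, consider the $E^p$-linear projection onto $A^\bullet$ that kills every
$y^ae_\sigma$ involving an index outside $I_0$. It commutes with $\de$ by
\eqref{diff}, so we may replace $v$ by its projection.
\end{proof}

The next step lifts this relation to $\tO^n=M\otimes_F\Omega_F^n$. We regard
$\Omega_F^n$ as a subspace of $\tO^n$ and extend its operators by
\[
(x\otimes\eta)^{[p^t]}=x^{p^t}\otimes\eta^{[p^t]},\qquad \wp(u)=u^{[p]}-u .
\]
In other words, we keep the fixed basis of $\Omega_F^n$ and allow coefficients
in $M$. Let $D\subset\tO^n$ be the $E^p$-span of $\de\Omega_F^{n-1}$.

\begin{pro}\label{lift}
If $\omega\in\Omega_F^n$ and $\overline\omega\in H_p^{n+1}(E/F)$, then
$\omega\in\wp\tO^n+D$.
\end{pro}

\begin{proof}
Since $y_i\in F$ for $i\in I_0$, each $e_\sigma$ with $\sigma\subset I_0$ can
also be read as a form over $F$. This defines a homomorphism of $M$-algebras
$\iota:A^\bullet\to\tO^\bullet$. By Proposition \ref{descent} we have
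$\omega_E=\wp_E(u)+\de v$ with $u\in A^n$ and $v\in A^{n-1}$. It suffices to
check that
\[
\iota(\de v)\equiv0,\qquad \iota(\wp_E(u))\equiv\wp(\iota(u)),\qquad
\iota(\omega_E)\equiv\omega \mod D .
\]

The form $v$ is an $E^p$-linear combination of forms $y^ae_\tau$ with indices in
$I_0$. For these, \eqref{diff} also holds over $F$, so
$\iota(\de(y^ae_\tau))\in\de\Omega_F^{n-1}$. This gives the first congruence.

The second holds because
$\wp(\iota(u))-\iota(\wp_E(u))=\sum u_\sigma^p\otimes\wp(e_\sigma)$, where
$\wp(e_\sigma)$ is computed over $F$ and is exact by \eqref{cartier}.

For the third, write $x\in F$ as $\sum c_ay^a$ with $c_a\in E^p$ and indices in
$I_0$, and put
\[
\delta(x)=\de x-\iota((\de x)_E)=\de x-\sum_a c_a\otimes\de(y^a)\in\tO^1 .
\]
The $\de x$ generate the $F$-algebra $\Omega_F^\bullet$, so
$\omega-\iota(\omega_E)$ lies in the ideal generated by the $\delta(x)$. As $F$
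spans $M$ over $E^p$, it is an $E^p$-linear combination of forms
$\delta(x)\wedge\eta$ with $\eta\in\Omega_F^{n-1}$. By the Leibniz rule,
\[
\delta(x)\wedge\eta=\de(x\eta)-\sum_a c_a\otimes\de(y^a\eta)\in D,
\]
since the remaining terms add up to $(x-\sum c_ay^a)\otimes\de\eta=0$.
\end{proof}

We turn to the generators of \cite[Definition 3.10]{Sob}. Let
$b_1,\dots,b_r\in F^*$, let $m_1,\dots,m_r\ge1$ be integers, and put
$m=\max\{m_1,\dots,m_r\}$. For $k\in\NN^r$ write
$b^k=b_1^{k_1}\cdots b_r^{k_r}$.

\begin{defi}
For $t\in\NN$, call $k\in\NN^r$ \emph{$t$-admissible} if
$\max\{1,p^{t-m_i+1}\}$ divides $k_i$ for all $i$, or equivalently if $p^{t+1}$
divides $p^{m_i}k_i$ for all $i$. Let
$\KK=\KK_F((b_1,m_1),\dots,(b_r,m_r))$ be the subgroup of $H_p^{n+1}(F)$
generated by the following classes, where $v$ runs through $\Omega_F^{n-1}$:
\begin{enumerate}
\item[(i)] $\overline{b_i\,\de v}$ for $1\le i\le r$;
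\item[(ii)] $\overline{b^k(\de v)^{[p^t]}}$ for $1\le t\le m-1$ and
$t$-admissible $k$ with all $k_i<p^t$.
\end{enumerate}
\end{defi}

The bound $k_i<p^t$ is only a normalization.

\begin{lem}\label{exponents}
If $0\le t\le m-1$ and $k\in\NN^r$ is $t$-admissible, then
$\overline{b^k(\de v)^{[p^t]}}\in\KK$ for all $v\in\Omega_F^{n-1}$.
\end{lem}

\begin{proof}
The $F$-subspace $J=\sum_i\de b_i\wedge\Omega_F^{n-1}$ maps into $\KK$, because
$\de b_i\wedge v=\de(b_iv)-b_i\de v$. By \eqref{cartier} we have
$J^{[p]}\subset J+\de\Omega_F^{n-1}$, and hence
\[
J^{[p^t]}\subset J+\sum_{0\le h<t}(\de\Omega_F^{n-1})^{[p^h]} .
\]
Assume inductively that the lemma holds for all $h<t$. A $t$-admissible $k$ is
also $h$-admissible, so $b^kJ^{[p^t]}$ maps into $\KK$. Multiplying
$(b_i\de v)^{[p^t]}=(\de(b_iv)-\de b_i\wedge v)^{[p^t]}$ by $b^k$ now gives
\[
\overline{b^kb_i^{p^t}(\de v)^{[p^t]}}\equiv
\overline{b^k(\de(b_iv))^{[p^t]}}\mod\KK .
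\]
Since $m_i\geq 1$, admissibility depends only on the $k_i$ modulo $p^t$. So we
may assume that all $k_i<p^t$. The class is then zero if $t=0$, and of type (ii)
if $t\ge1$.
\end{proof}

\begin{theo}[Sobiech]\label{main}
Let $E=F(\sqrt[p^{m_1}]{b_1},\dots,\sqrt[p^{m_r}]{b_r})$, where
$b_1,\dots,b_r\in F^*$ and $m_1,\dots,m_r\ge1$ are arbitrary. Then for all
$n\ge0$,
\[
H_p^{n+1}(E/F)=\KK_F((b_1,m_1),\dots,(b_r,m_r)).
\]
\end{theo}

\begin{proof}
Put $\beta_i=\sqrt[p^{m_i}]{b_i}$. Each generator of $\KK$ is the class of a
form $b^k(\de v)^{[p^t]}$ with $t\ge0$ and $t$-admissible $k$. Thus
$b^k=c^{p^{t+1}}$ for a monomial $c$ in the $\beta_i$. Expand
$\de v=\sum x_j\xi_j$ in the fixed logarithmic basis of $\Omega_F^n$. By
\eqref{cartier}, applied over $E$, we have in $H_p^{n+1}(E)$
\[
\overline{b^k(\de v)^{[p^t]}}=\sum_j\overline{(c^px_j)^{p^t}\xi_j}
=\sum_j\overline{c^px_j\xi_j}=\overline{\de(c^pv)}=0 .
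\]

Conversely, let $\overline\omega\in H_p^{n+1}(E/F)$. The monomials $\beta^{pa}$
with $a\in\NN^r$ span $E^p$ over $F^p$, and $\de$ is $F^p$-linear. So
Proposition \ref{lift} gives a finite sum
\[
\omega=\wp(u)+\sum_a\beta^{pa}\otimes\de v_a,\qquad
u\in\tO^n,\ v_a\in\Omega_F^{n-1}.
\]
Raise all coefficients to the power $q=p^{m-1}$:
\[
\omega^{[q]}=\wp(u^{[q]})+\sum_a\beta^{p^ma}(\de v_a)^{[q]} .
\]
Since $E^{p^m}\subset F$, we have $M^q\subset F$. Hence $u^{[q]}\in\Omega_F^n$,
and this is an identity in $\Omega_F^n$. Moreover $\beta^{p^ma}=b^k$ with
$k_i=p^{m-m_i}a_i$, and this $k$ is $(m-1)$-admissible. By
Lemma \ref{exponents}, $\overline\omega=\overline{\omega^{[q]}}\in\KK$.
\end{proof}

The same argument covers infinite extensions, and describes the kernel without
choosing generators of $E$; compare \cite[Theorem 3.16]{Sob}.

\begin{coro}
For any purely inseparable extension $E/F$, the group $H_p^{n+1}(E/F)$ is
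generated by the classes $\overline{x(\de v)^{[p^t]}}$ with $t\ge0$,
$x\in F\cap E^{p^{t+1}}$ and $v\in\Omega_F^{n-1}$.
\end{coro}

\begin{proof}
These classes vanish over $E$ by the first computation in the preceding proof.
Conversely, a relation $\omega=\wp(u)+\sum c_j^p\otimes\de v_j$ from
Proposition \ref{lift} involves finitely many elements of $M$. Choose $t$ so
that their $p^t$-th powers lie in $F$, and apply the map
$\eta\mapsto\eta^{[p^t]}$.
\end{proof}

\section*{Notes}

Theorem \ref{main} is Sobiech's, and no novelty is claimed for
Lemmas \ref{exact}--\ref{kato}. Working with leading coefficients is a technique
of Kato \cite{Kat} and of Aravire and Baeza \cite{AB}. The induction on $n$ and
the use of $(p-1)$-th roots in Lemma \ref{kato} go back to Kato, and the formula
for $X^p$ in Lemma \ref{jacobson} is Jacobson's. The first step of
Proposition \ref{descent} follows the degree $p$ case in
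\cite[Proposition 3.6]{Sob}, where the adjoined root is placed last in the
$p$-basis. Comparing multiindices from the top lets that step handle the whole
extension at once. The identity that lowers exponents in Lemma \ref{exponents}
is taken from the proof of \cite[Lemma 3.9]{Sob}. The contribution of this paper
is the passage through $E^p(F)\otimes_F\Omega_F^n$ in Proposition \ref{lift},
which replaces the inductions on the extension by one application of Frobenius.
The work of Aravire, Laghribi and O'Ryan is known to us only from the references
to it in \cite{Sob} and \cite{AJO}.

\end{document}
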